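# A short proof of the bottom spectrum and parabolicity theorems for 3-manifolds with a scalar curvature lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munteanu and Wang proved that a complete 3-manifold with finitely many ends, finite first Betti number and scalar curvature $S\ge -6K$, $K\ge0$, has bottom spectrum at most $K$. They also proved that it is parabolic if $S\ge1$. They gave two separate arguments, both based on $\mu$-bubbles. We prove both theorems by one short argument that uses no geometric measure theory.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold without boundary, not necessarily orientable, with scalar curvature $S$. Its bottom spectrum $\lambda_1$ is the best constant in the inequality
$$
\lambda_1\int_M\varphi^2\le\int_M|\nabla\varphi|^2 \tag{1}
$$
for compactly supported Lipschitz functions $\varphi$. The capacity $\operatorname{cap}F$ of a compact set $F$ is the infimum of $\int_M|\nabla\varphi|^2$ over such $\varphi$ with $\varphi=1$ on $F$.

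We call $M$ *nonparabolic* if some compact set has positive capacity. This is classically equivalent to the existence of a positive Green's function [G, Theorem 5.1].

**Theorem.** *Let $M$ be a complete 3-manifold with finitely many ends and $b_1(M)<\infty$. If $M$ is nonparabolic, then*
$$\inf_M S\le-6\lambda_1 .$$

If $\lambda_1>0$, then $M$ is nonparabolic, because (1) gives $\operatorname{cap}F\ge\lambda_1\operatorname{Vol}F$. The theorem therefore contains both main results of [MW3], with no additional hypotheses.

**Corollary** ([MW3, Theorems 1.1 and 1.2]). *Let $M$ be a complete 3-manifold with finitely many ends and $b_1(M)<\infty$.*

*(A) If $S\ge-6K$ for a constant $K\ge0$, then $\lambda_1\le K$.*

*(B) If $S\ge1$, then $M$ has no positive Green's function.*

### Previous results

Cheng [C] proved the bound in (A) when $\operatorname{Ric}\ge-2K$. Munteanu and Wang proved (A) with an additional Ricci lower bound, first under a volume assumption [MW1] and then without it [MW2]. Dirac operator methods give sharp bounds under different topological hypotheses [D, WZ, L].

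The only proofs of (A) and (B) in full generality that I know are those of [MW3]. For (A), they use the existence, regularity and second variation of $\mu$-bubbles, weighted by a carefully chosen power of a positive eigenfunction. For (B), they combine a second $\mu$-bubble construction with the level-set formula for harmonic functions and a limiting argument.

### What is new

The contribution of this paper is the proof. We construct a cutoff function $u$, equal to $1$ on a large compact set $\Omega$, that is almost harmonic on average. The main observation is that this function also satisfies
$$\operatorname{cap}\Omega\le\int|\nabla u|^2\le 1+\int|\nabla u| .$$
On a nonparabolic manifold, $\int|\nabla u|$ can therefore be made arbitrarily large. The Gauss–Bonnet term in the level-set formula is then negligible. This gives (B) at once, and testing (1) with $|\nabla u|^{1/2}$ gives (A).

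Of the geometric tools in [MW3] we thus keep only the level-set formula. We need no $\mu$-bubbles, no second variation, no eigenfunction, no limit of solutions and no reduction to one end.

Several ideas are borrowed. The level-set formula is due to Stern [S]. Our equation is a smoothed form of the spacetime harmonic equation of Hirsch, Kazaras and Khuri [HKK]. Hirsch, Kazaras, Khuri and Zhang [HKKZ1, HKKZ2] used that equation with a tangent potential to prove width inequalities, including a spectral one for manifolds without spherical homology classes. The test function $|\nabla u|^{1/2}$ and the Mayer–Vietoris count appear in [MW1, MW2]. No result of these papers is assumed below; we use only textbook geometry and elliptic theory.

## 2. Two standard lemmas

In this section $N$ is a compact Riemannian 3-manifold, each component of which has nonempty smooth boundary. For a function $u$ we write $\rho=|\nabla u|$. Both lemmas are variants of results in [HKK, S], and we include their proofs.

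**Lemma 1.** *For $h\in C^\infty(N)$ and $\delta>0$, the equation*
$$
\Delta u=h\left(\sqrt{\rho^2+\delta^2}-\delta\right) \tag{2}
$$
*has a solution $u\in C^\infty(N)$ with any prescribed smooth boundary values. It obeys the strong maximum and minimum principles, and*
$$
|\Delta u|\le|h|\rho,\qquad h^2\rho\le h\,\Delta u+\delta h^2. \tag{3}
$$

*Proof.* The bracket in (2) lies between $\max(0,\rho-\delta)$ and $\rho$, which gives (3). The equation can be written as $\Delta u=\langle X,\nabla u\rangle$ with $|X|\le|h|$, which gives the maximum and minimum principles.

For $v\in C^1(N)$, let $Tv\in W^{2,4}(N)$ solve $\Delta(Tv)=h(\sqrt{|\nabla v|^2+\delta^2}-\delta)$ with the given boundary values. Since $W^{2,4}\subset C^{1,1/4}$, the map $T:C^1\to C^1$ is continuous and compact.

Suppose $u=\sigma Tu$ with $0\le\sigma\le1$. Then $u$ is smooth by Schauder theory, and $|u|$ is uniformly bounded by the maximum principle. The $W^{2,4}$ estimate and interpolation give
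$$\|u\|_{W^{2,4}}\le C\left(1+\|\nabla u\|_{L^4}\right)\le C'+\tfrac12\|u\|_{W^{2,4}} .$$
All such $u$ are therefore uniformly bounded in $C^1$. By the Leray–Schauder theorem [GT, Theorem 11.3], $T$ has a fixed point. ∎

**Lemma 2.** *Let $u:N\to[0,1]$ be smooth, with $u(\partial N)\subset\{0,1\}$ and $|\Delta u|\le|h|\rho$ for a continuous function $h$. Suppose each regular level set $\Sigma_t=\{u=t\}$, $0<t<1$, has at most $m$ components. Then*
$$
\int_{\{\rho>0\}}\frac{|\nabla^2u|^2}{\rho}+\int_N S\rho\ \le\ 8\pi m+\int_N h^2\rho+2\int_{\partial N}|H_{\partial N}|\,\rho ,
$$
*where $H_{\partial N}$ is the mean curvature of $\partial N$.*

*Proof.* On $\{\rho>0\}$ put $\nu=\nabla u/\rho$ and $Z=\nabla\rho-(\Delta u)\nu$. Let $A$, $H=\operatorname{div}\nu$ and $\kappa$ be the second fundamental form, mean curvature and Gauss curvature of the level sets. Bochner's formula gives
$$
\operatorname{div}Z=\frac{|\nabla^2u|^2-|\nabla\rho|^2}{\rho}+\rho\operatorname{Ric}(\nu,\nu)-H\Delta u . \tag{4}
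$$
Substitute the Gauss equation $2\operatorname{Ric}(\nu,\nu)=S-2\kappa+H^2-|A|^2$ and the identities
$$\rho H=\Delta u-u_{\nu\nu},\qquad \rho^2|A|^2=|\nabla^2u|^2-2|\nabla\rho|^2+u_{\nu\nu}^2,$$
where $u_{\nu\nu}=\nabla^2u(\nu,\nu)$. The result is
$$
2\operatorname{div}Z=\frac{|\nabla^2u|^2-(\Delta u)^2}{\rho}+(S-2\kappa)\rho . \tag{5}
$$
The first term on the right of (4) is at least $\rho|A|^2\ge\rho H^2/2$, and $|H\Delta u|\le\rho|H||h|$. Hence $\operatorname{div}Z\ge-C\rho$ for some constant $C$.

To handle critical points, take a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $\tau>0$, the field $\zeta(\rho/\tau)Z$ is smooth on $N$. Since $\langle\nabla\rho,Z\rangle\ge-\frac14(\Delta u)^2\ge-\frac14h^2\rho^2$, we have
$$\operatorname{div}\big(\zeta(\rho/\tau)Z\big)\ge\zeta(\rho/\tau)\operatorname{div}Z-C'\tau ,$$
with $C'$ independent of $\tau$. At boundary points with $\rho>0$, the vector $\nu$ is normal to $\partial N$ and $\langle Z,\nu\rangle=-\rho H$. The divergence theorem and Fatou's lemma, as $\tau\to0$, give
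$$
\int_{\{\rho>0\}}\operatorname{div}Z\le\int_{\partial N}|H_{\partial N}|\,\rho . \tag{6}
$$

By Sard's theorem, almost every $t\in(0,1)$ is regular. For such $t$, Gauss–Bonnet gives $\int_{\Sigma_t}\kappa\le4\pi m$, so by (5),
$$\int_{\Sigma_t}\left(\frac{|\nabla^2u|^2}{\rho^2}+S-h^2\right)\le8\pi m+\int_{\Sigma_t}\frac{2\operatorname{div}Z}{\rho}.$$
Both integrands are bounded below on $\{\rho>0\}$. Integrate in $t$, apply the coarea formula, and use (6). ∎

## 3. Proof of the theorem

Let $M$ be nonparabolic, hence noncompact. Let $e$ be its number of ends and put $m=b_1(M)+e+1$. We may assume that $s=\inf_MS$ is finite. Fix $\varepsilon\in(0,\frac12)$.

### Step 1. A set of large capacity

The capacities of compact sets are unbounded. Indeed, suppose they were all less than $C$. Given a compact set $F$, choose test functions $\varphi_1,\varphi_2,\dots$ with $\int|\nabla\varphi_i|^2<C$, such that $\varphi_1=1$ on $F$ and $\varphi_{i+1}=1$ on $\operatorname{supp}\varphi_i$. Their gradients are orthogonal in $L^2$. Testing with $(\varphi_1+\dots+\varphi_k)/k$ gives $\operatorname{cap}F\le C/k$ for every $k$, contradicting nonparabolicity.

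We can therefore fix a connected compact smooth domain $\Omega$ with
$$
\operatorname{cap}\Omega\ge1+\frac{8\pi m+1}{\varepsilon^2}. \tag{7}
$$

### Step 2. The cutoff function

By completeness, there is a smooth $f:M\to[-1,1]$ with $f=-1$ on $\Omega$, $f=1$ outside a compact set, and $|\nabla f|\le\varepsilon/\pi$. It is obtained by smoothing a function of the distance to $\Omega$.

Choose a compact smooth domain $\Omega'$ whose interior contains $\{f<1\}$. After adding to $\Omega'$ the bounded components of its complement, $M\setminus\Omega'$ has at most $e$ components. Put $N=\Omega'\setminus\operatorname{int}\Omega$.

Choose $\theta\in(0,\pi/2)$ so close to $\pi/2$ that $\Lambda:=\varepsilon\tan\theta\ge1+\max|H_{\partial N}|$. Then $h=\varepsilon\tan(\theta f)$ satisfies
$$
|\nabla h|\le\tfrac12(h^2+\varepsilon^2),\qquad h=-\Lambda\ \text{ on }\partial\Omega,\qquad h=\Lambda\ \text{ on }\partial\Omega'. \tag{8}
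$$

Fix $\delta>0$ with $\delta\int_Nh^2\le\frac12$. Let $u$ solve (2) on $N$, with $u=1$ on $\partial\Omega$ and $u=0$ on $\partial\Omega'$. Then $0\le u\le1$. Extend $u$ by $1$ on $\Omega$ and by $0$ outside $\Omega'$. With $\rho=|\nabla u|$ on $N$, set
$$
I=\int_N\rho,\qquad E=\int_Nh^2\rho+2\Lambda\int_{\partial N}\rho,\qquad J=\int_{\{\rho>0\}}\frac{|\nabla^2u|^2}{\rho}.
$$

### Step 3. Two integrations by parts

The outward normal derivative of $u$ on $\partial N$ is $\rho$ along $\partial\Omega$ and $-\rho$ along $\partial\Omega'$. By (3) and (8),
$$
\int_Nh^2\rho\le\frac12+\int_Nh\,\Delta u\le\frac12-\Lambda\int_{\partial N}\rho+\frac12\int_N(h^2+\varepsilon^2)\rho .
$$
That is, $E\le\varepsilon^2I+1$.

Next, $u$ is a test function for the capacity of $\Omega$. Integrating $u\,\Delta u$ by parts and using $|h|\le\frac12(h^2+1)$, we get
$$
\operatorname{cap}\Omega\le\int_N\rho^2\le\int_{\partial N}\rho+\int_N|h|\rho\le\frac{E+I}{2}\le I+1 .
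$$
By (7), this gives $8\pi m+1\le\varepsilon^2I$. Hence $I>0$ and
$$
8\pi m+E\le2\varepsilon^2I. \tag{9}
$$

### Step 4. The level sets

Let $t\in(0,1)$ be a regular value. By the maximum principle, every component of $\{u>t\}\subset M$ meets $\Omega$, so this set is connected. By the minimum principle, every component of $\{u<t\}$ meets $M\setminus\Omega'$, so there are at most $e$ of them. The Mayer–Vietoris sequence with real coefficients,
$$H_1(M)\to H_0(\Sigma_t)\to H_0(\{u\ge t\})\oplus H_0(\{u\le t\}),$$
shows that $\Sigma_t$ has at most $b_1(M)+1+e=m$ components.

Lemma 2 now gives $J+sI\le8\pi m+E$. By (9),
$$
0\le J\le(2\varepsilon^2-s)\,I. \tag{10}
$$
Since $\varepsilon$ is arbitrary, $s\le0$. This already proves (B).

### Step 5. The test function

Let $\eta=(1-h^2)_+$, where $x_+=\max(x,0)$. By (8), $\eta$ vanishes on $\partial N$, and $|\nabla h|\le1$ wherever $|h|\le1$. Thus
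$$0\le1-\eta\le|h|,\qquad|\nabla\eta|\le2|h|\quad\text{a.e.}$$

Each eigenvalue of a trace-free symmetric $3\times3$ matrix $B$ has absolute value at most $\sqrt{2/3}\,|B|$. Applying this to the trace-free part of $\nabla^2u$ gives, on $\{\rho>0\}$,
$$|\nabla\rho|=|\nabla^2u(\nu,\cdot)|\le\sqrt{2/3}\,|\nabla^2u|+\tfrac13|h|\rho .$$

For $\tau>0$, the function $\varphi=\eta\,(\sqrt\rho-\tau)_+$, extended by zero outside $N$, is Lipschitz with compact support. It vanishes near $\{\rho=0\}$, and almost everywhere on $\{\rho>0\}$,
$$|\nabla\varphi|\le\frac{|\nabla\rho|}{2\sqrt\rho}+2|h|\sqrt\rho\le\frac{|\nabla^2u|}{\sqrt{6\rho}}+3|h|\sqrt\rho .$$

Insert $\varphi$ into (1) and let $\tau\to0$. Since $\|h\sqrt\rho\|_{L^2}\le\sqrt E$, the triangle inequality in $L^2(N)$ gives
$$
\sqrt{\lambda_1}\left(\sqrt I-\sqrt E\right)\le\sqrt{\lambda_1}\,\|\eta\sqrt\rho\|_{L^2}\le\sqrt{J/6}+3\sqrt E .
$$
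Divide by $\sqrt I$. Using (10), and $\sqrt{E/I}\le2\varepsilon$ from (9), we obtain
$$
(1-2\varepsilon)\sqrt{\lambda_1}\le\sqrt{\frac{2\varepsilon^2-s}{6}}+6\varepsilon .
$$
Letting $\varepsilon\to0$ yields $6\lambda_1\le-s$. ∎
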